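\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage[round]{natbib}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\begin{center}
\textbf{\Large Half Efficiency with Interdependent Values}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent When bidders hold information about each other's values, efficient auctions need not exist. We determine how much welfare this can cost. If values are separable and submodular over signals, then some Bayesian incentive-compatible auction attains half of the first-best welfare, and no larger fraction can be guaranteed. The result needs no single-crossing condition and allows signals of any dimension. It holds for one object, for identical units, and under any matroid constraint. The previous guarantees, inherited from ex post mechanisms, were one third for one object with one-dimensional signals, and one quarter beyond that case. Without submodularity, the optimal guarantee for $n$ bidders is of order $1/\sqrt{n}$, compared with $1/n$ under ex post incentive compatibility.
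\end{abstract}

\section{Introduction}\label{sec:intro}

A bidder may know something that matters more to her rival than to herself. Think of a small firm that has surveyed an oil tract. If the survey is encouraging, the tract ought to go to a large firm with better equipment. But the same survey makes the small firm more eager to win, and an auction cannot induce her to report good news by taking the tract away when she does.

Efficient auctions exist when signals are one-dimensional and satisfy single crossing, so that each signal matters most to the bidder who holds it \citep{maskin1992,dasguptamaskin2000}. Both conditions are demanding. A firm that privately knows its own costs as well as the geology already has a two-dimensional signal. With multidimensional independent signals, \citet{jehielmoldovanu2001} showed that efficiency is generically impossible, even in Bayesian Nash equilibrium and even when values are linear.

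How much is lost? \citet{eden2019} posed this question for values that are \emph{submodular over signals}, a class that includes the linear model. They showed that a quarter of the first-best welfare can always be attained, and that no more than a half can be guaranteed. Later work narrowed the gap for one object and one-dimensional signals, where the best known guarantee is a third \citep{feldman2026}. These mechanisms are ex post incentive compatible. To our knowledge, no better guarantee was known under Bayesian incentive compatibility, which is the constraint in the impossibility theorem.

This paper answers the Bayesian question for separable values: the worst-case ratio of second-best to first-best welfare is exactly one half. A value is \emph{separable} if it is the sum of a term that depends on the bidder's own signal and a term that depends on everyone else's. Separability holds in the linear model, and it is the assumption under which \citet{eden2019} treat multidimensional signals.

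An example shows where the loss comes from. The tract is rich with probability $\tfrac1{10}$, and only firm 1 knows whether it is. The values are as follows:
\[
\begin{array}{c|cc}
 & \text{poor } (\tfrac9{10}) & \text{rich } (\tfrac1{10})\\
\hline
\text{firm 1} & 10 & 11\\
\text{firm 2} & 0 & 100
\end{array}
\]
The first best gives a poor tract to firm 1 and a rich tract to firm 2, for an expected welfare of $19$. Incentive compatibility requires that firm 1 win at least as often when the tract is rich as when it is poor. Subject to that constraint, the best auction always sells to firm 1, for an expected welfare of $10.1$. As rich tracts become rarer and more valuable, the ratio tends to $\tfrac12$.

One might expect matters to be worse with many bidders, each holding information about all the others. We prove that they are not: two bidders and one binary signal already give the worst case. With independent signals, the auction that attains one half needs no subsidies. Losers pay nothing, and a winner never pays more than her value.

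The proof is by duality. With separable values, it suffices that each bidder's interim winning probability be monotone in the private part of her value. Lagrange multipliers turn that constraint into a handicap on each bidder's value, which depends only on her own signal. Call a bidder a \emph{claimant} if she would win after we remove her information from her rivals' values and add her rivals' positive handicaps. The probability of being a claimant has the required monotonicity. There may be far more claimants than objects, so we cannot serve them all. But the dual problem only involves the sum of their handicaps, and we bound that sum at every signal profile.

The same argument gives a guarantee without submodularity. For arbitrary separable values and $n$ bidders, the second best is at least a fraction $1/(2\sqrt{n-1})$ of the first best, and this order is optimal. The guarantees extend to arbitrary correlated priors on finite signal spaces, if the seller can pay subsidies. For fully cursed bidders, they extend beyond separable values.

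\subsection{Related literature.} The closest work studies approximately efficient auctions under ex post incentive compatibility. \citet{eden2018} show that, without restrictions on values, such auctions cannot guarantee more than $1/n$ of the first best. \citet{eden2019} introduce submodularity over signals and obtain one quarter by random sampling. Our two-firm example is a Bayesian version of an example in these papers. For one object, \citet{amertalgamcohen2021} attain one half when every signal is binary, and ask whether this extends to richer signals. \citet{lusunzhou2022} attain $1/3.315$ for general one-dimensional signals. \citet{feldman2026} attains one third, and proves that lotteries over deterministic ex post mechanisms cannot guarantee more, even with linear values. These single-object results need neither a prior nor separability, so ours does not subsume them. It gives the optimal constant under the weaker incentive constraint.

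A second line of work lets the valuation functions be private \citep{edengoldnerzheng2022,eden2023,eden2024}. We borrow two devices from it. One is the self-bounding property of submodular values, also used by \citet{lusunzhou2022}. The other is to compare a bidder's value with her rivals' \emph{shadow values}, computed without her signal. In particular, \citet{eden2024} use that comparison in matroids to define a set of candidates, and then serve each candidate with small probability. Our claimants are their candidates with two changes: the comparison includes the multipliers, and the resulting set is used only to bound the dual.

Third, there is a literature on second-best mechanisms. \citet{hernandomichelucci2011} study second-best allocations when single crossing fails, and ask when the English auction implements them. For trade with private values, where the obstacle is budget balance, \citet{liu2026} and \citet{bergemann2026} prove that the second best attains half of the first-best gains from trade. Like the latter paper, we proceed by bounding the objective of every dual solution.

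\section{Definitions}\label{sec:def}

There are $n\geq2$ bidders, $N=\{1,\dots,n\}$. Bidder $i$ privately observes a \textbf{signal} $s_i$ in an arbitrary measurable space $S_i$. The profile $s\in S:=\prod_iS_i$ is drawn from a common prior $p$. Signals are independent, except in Section~\ref{sec:corr}. Bidder $i$'s \textbf{value} for winning is $v_i(s)\geq0$, a commonly known measurable function with finite mean. Losing is worth zero, and utility is quasilinear.

The \textbf{feasible sets} of winners are the independent sets $\mathcal I$ of a matroid on $N$, in which every singleton is feasible. The leading case is the sale of $k$ identical units to bidders who each want one; then $\mathcal I$ consists of the sets of size at most $k$. For $z\in\R^N$ and $I\subseteq N$, write
\[
z(I):=\sum_{i\in I}z_i,\qquad W(z):=\max_{I\in\mathcal I}z(I).
\]
Subsets of feasible sets are feasible, so $W(z)=W(z^+)$, where $z_i^+:=\max\{z_i,0\}$. The \textbf{first best} is $\FB:=\E\,W(v(s))$.

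An \textbf{allocation rule} is a measurable map from $S$ to lotteries over $\mathcal I$. We write $x_i(s)$ for the probability that $i$ wins, and $Q_i(s_i):=\E_{s_{-i}}x_i(s_i,s_{-i})$ for her \textbf{interim winning probability}. The rule's \textbf{welfare} is $\E\sum_ix_i(s)v_i(s)$. A \textbf{mechanism} adds payments to an allocation rule. It is \textbf{Bayesian incentive compatible (BIC)} if truthful reporting is optimal for every bidder at every signal, when the others report truthfully. The \textbf{second best}, $\SB$, is the supremum of welfare over BIC mechanisms.

\begin{definition}[Separable values]\label{def:sep} Values are \textbf{separable} if $v_i(s)=h_i(s_i)+g_i(s_{-i})$ for nonnegative measurable functions $h_i$ and $g_i$.
\end{definition}

Separability imposes no relation between $h_i(s_i)$ and the effect of $s_i$ on other bidders. The two may move in opposite directions, or depend on different coordinates of the signal.

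The next condition follows \citet{eden2023}.

\begin{definition}[Self-bounding values]\label{def:sb} For $d\geq1$, values are \textbf{$d$-self-bounding} if for all $j\neq k$ there is a measurable \textbf{shadow value} $v_k^j(s_{-j})$, which does not depend on $s_j$, such that at every profile $s$,
\begin{equation}\label{eq:sb}
0\leq v_k^j\leq v_k\quad\text{for all }j\neq k,\qquad\text{and}\qquad\sum_{j\neq k}\big(v_k-v_k^j\big)\leq d\,v_k\quad\text{for all }k.
\end{equation}
Values are \textbf{self-bounding} if this holds with $d=1$.
\end{definition}

Suppose that each $S_j$ is partially ordered, with a least element $0_j$. A nondecreasing function $f$ of the signals is \textbf{submodular over signals (SOS)} if, whenever $s_j\geq s_j'$, the increment $f(s_j,s_{-j})-f(s_j',s_{-j})$ is nonincreasing in $s_{-j}$.

\begin{lemma}[Sufficient conditions]\label{lem:suff} \leavevmode
\begin{enumerate}
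\item[(i)] All values are $(n-1)$-self-bounding.
\item[(ii)] \textbf{Additive} values, $v_k(s)=\sum_jg_{kj}(s_j)$ with every $g_{kj}\geq0$, are separable and self-bounding.
\item[(iii)] Values are self-bounding if every $v_k$ is SOS, or if they are separable and every $g_k$ is SOS.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take $v_k^j=0$. For (ii), take $v_k^j=v_k-g_{kj}(s_j)$. For (iii), take $v_k^j=v_k(0_j,s_{-j})$. If $f\geq0$ is SOS, then
\[
f(s)-f(0_j,s_{-j})\leq f(s_1,\dots,s_j,0_{j+1},\dots,0_n)-f(s_1,\dots,s_{j-1},0_j,\dots,0_n),
\]
and the right-hand sides sum to at most $f(s)$. Apply this to $f=v_k$ or to $f=g_k$.
\end{proof}

Part (ii) covers the auction version of the linear model of \citet{jehielmoldovanu2001}. There, bidder $j$ observes a vector $s_j=(s_{j1},\dots,s_{jn})$ with one coordinate for each bidder, and $v_k(s)=\sum_ja_{jk}s_{jk}$; we require the signals and coefficients to be nonnegative.

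Here is the example from the introduction, with a general parameter.

\begin{example}[The survey]\label{ex:survey} There is one object. Bidder 1 observes $s_1\in\{0,1\}$, with $p(s_1=1)=\varepsilon\leq\tfrac12$, and no one else has private information. Values are $v_1=1+\varepsilon s_1$ and $v_2=s_1/\varepsilon$, and any other bidders have value zero. Then $\FB=2-\varepsilon$. Adding bidder 1's two incentive constraints gives $Q_1(0)\leq Q_1(1)$. So the welfare of a BIC mechanism is at most
\[
(1-\varepsilon)Q_1(0)+\varepsilon(1+\varepsilon)Q_1(1)+\big(1-Q_1(1)\big)\;\leq\;1+\varepsilon^2.
\]
\end{example}

\subsection{Interim monotonicity}\label{sec:mono}

Say that values are \textbf{ordered} if each bidder has a measurable \textbf{index} $h_i:S_i\to\R$ such that $h_i(s_i)\leq h_i(s_i')$ implies $v_i(s_i,s_{-i})\leq v_i(s_i',s_{-i})$ for all $s_{-i}$. Separable values are ordered, with the $h_i$ of Definition~\ref{def:sep} as the index. So are values that are nondecreasing in one-dimensional signals.

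A function $q:S_i\to[0,1]$ is \textbf{monotone} if $h_i(s_i)\leq h_i(s_i')$ implies $q(s_i)\leq q(s_i')$. An allocation rule is \textbf{interim monotone} if every $Q_i$ is monotone. We will implement such rules with the envelope prices of \citet{myerson1981}.

\begin{lemma}[Prices]\label{lem:prices} Let $\theta:S_i\to\R_+$ and $Q:S_i\to[0,1]$ be measurable, and suppose that $\theta(r)<\theta(r')$ implies $Q(r)\leq Q(r')$. There is a measurable price $\pi$, with $0\leq\pi\leq\theta$, such that for every $s_i$ the report $r=s_i$ maximizes $Q(r)\big(\theta(s_i)-\pi(r)\big)$.
\end{lemma}
\begin{proof}
Let $q^*(t):=\sup\{Q(r):\theta(r)<t\}$, with $\sup\emptyset=0$, and let $U(z):=\int_0^zq^*(t)\,dt$. For every $r$, we have $q^*(t)\leq Q(r)$ when $t\leq\theta(r)$, and $q^*(t)\geq Q(r)$ when $t>\theta(r)$. Hence $0\leq U(\theta(r))\leq Q(r)\theta(r)$, and
\[
U(\theta(r))+Q(r)\big(z-\theta(r)\big)\leq U(z)\qquad\text{for all }z\geq0.
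\]
Set $\pi(r):=\theta(r)-U(\theta(r))/Q(r)$ if $Q(r)>0$, and $\pi(r):=0$ otherwise. At $z=\theta(s_i)$, the left-hand side of the display equals $Q(r)(\theta(s_i)-\pi(r))$, and the inequality binds at $r=s_i$.
\end{proof}

\section{The claimant inequality}\label{sec:claim}

This section proves an inequality about a single signal profile. It involves neither the prior nor incentives.

We first record a standard fact about matroids. For nonnegative weights $z_{-j}$ on the bidders other than $j$, define $j$'s \textbf{threshold}
\[
\tau_j(z_{-j}):=\max_{I\in\mathcal I:\,j\notin I}z(I)\;-\;\max_{I\in\mathcal I:\,j\in I}z(I\setminus\{j\}).
\]
By construction, $j$ belongs to some feasible set of maximum $z$-weight if and only if $z_j\geq\tau_j(z_{-j})$. With one object, the threshold is the highest rival weight.

\begin{lemma}[Thresholds]\label{lem:thresh} The threshold $\tau_j$ is nondecreasing in $z_{-j}$.
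\end{lemma}
\begin{proof}
Let $\rho$ be the rank function of the matroid, and let $Z_t:=\{k\neq j:z_k>t\}$. The greedy algorithm finds a maximum-weight independent set in any matroid \citep{edmonds1971}. Apply it to the matroids obtained by deleting $j$ and by contracting $j$. The two maxima in the definition of $\tau_j$ are then $\int_0^\infty\rho(Z_t)\,dt$ and $\int_0^\infty[\rho(Z_t\cup\{j\})-1]\,dt$. Thus
\[
\tau_j(z_{-j})=\int_0^\infty\Big(1-\big[\rho(Z_t\cup\{j\})-\rho(Z_t)\big]\Big)\,dt.
\]
Raising the weights enlarges each $Z_t$, which weakly lowers the bracket because $\rho$ is submodular.
\end{proof}

Now fix numbers $v_k$ and $v_k^j$ that satisfy \eqref{eq:sb}, and let $\lambda:=\sqrt d\geq1$. Fix also a vector $\psi\in\R^N$ of \textbf{handicaps}, of arbitrary signs. Define
\[
w_k:=v_k+\lambda\psi_k^+,\qquad w_k^j:=v_k^j+\lambda\psi_k^+,\qquad w^j:=(w_k^j)_{k\neq j}.
\]

\begin{definition}[Claimants]\label{def:claim} Bidder $j$ is a \textbf{claimant} if $v_j\geq\tau_j(w^j)$.
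\end{definition}

Two things are left out of this comparison: $j$'s own handicap, and $j$'s effect on her rivals' values.

\begin{proposition}[The claimant inequality]\label{prop:claim} The set $A$ of claimants satisfies
\[
W(v)+\psi(A)\;\leq\;2\sqrt d\;W(v+\psi).
\]
\end{proposition}
\begin{proof}
Let $A^-:=\{j\in A:\psi_j<0\}$ and $A^+:=\{j\in A:\psi_j>0\}$. The result is the sum of two inequalities:
\begin{align}
W(v)+\psi(A^-)&\leq\lambda\,W(v+\psi),\label{eq:neg}\\
\psi(A^+)&\leq\lambda\,W(v+\psi).\label{eq:pos}
\end{align}

\emph{Negative handicaps.} Let $B$ be a feasible set of maximum $w$-weight, and let $B^-:=\{j\in B:\psi_j<0\}$. For $j\in B^-$,
\[
v_j=w_j\geq\tau_j(w_{-j})\geq\tau_j(w^j),
\]
by the optimality of $B$ and Lemma~\ref{lem:thresh}. So $B^-\subseteq A^-$, and therefore $\psi(A^-)\leq\psi(B^-)$. Also $W(v)\leq w(B)$, since $v\leq w$. It follows that
\begin{align*}
W(v)+\psi(A^-)\;\leq\;w(B)+\psi(B^-)
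&=\sum_{j\in B^-}(v_j+\psi_j)+\sum_{j\in B\setminus B^-}(v_j+\lambda\psi_j)\\
&\leq\lambda\sum_{j\in B}(v_j+\psi_j)^+\;\leq\;\lambda\,W(v+\psi).
\end{align*}
This proves \eqref{eq:neg}.

\emph{Positive handicaps.} Let $C$ have maximum $w$-weight among the feasible subsets of $A^+$. Fix $j\in A^+$, and define weights $z$ by
\[
z_j:=v_j,\qquad z_k:=w_k^j\ \text{ for }k\in A^+\setminus\{j\},\qquad z_k:=0\ \text{ for }k\notin A^+.
\]
Since $j$ is a claimant and $z_{-j}\leq w^j$, Lemma~\ref{lem:thresh} gives $z_j\geq\tau_j(z_{-j})$. So $j$ belongs to a feasible set $I$ of maximum $z$-weight. Bidders outside $A^+$ have weight zero, so we may take $I\subseteq A^+$. Then
\[
w(C)\;\geq\;w(I)\;\geq\;z(I)+\lambda\psi_j\;\geq\;z(C)+\lambda\psi_j.
\]
The first inequality is the optimality of $C$, the second uses $w\geq z$ and $w_j=z_j+\lambda\psi_j$, and the third is the optimality of $I$. Rearranging,
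\[
\lambda\psi_j\;\leq\;w(C)-z(C)\;=\;\lambda\psi_j\one\{j\in C\}+\sum_{k\in C\setminus\{j\}}\big(v_k-v_k^j\big).
\]
Sum over $j\in A^+$ and apply \eqref{eq:sb} to each $k\in C$. This gives $\lambda\psi(A^+)\leq\lambda\psi(C)+\lambda^2v(C)$. Because $\psi(C)\geq0$ and $\lambda\geq1$,
\[
\psi(A^+)\;\leq\;\psi(C)+\lambda v(C)\;\leq\;\lambda\,(v+\psi)(C)\;\leq\;\lambda\,W(v+\psi).
\]
This proves \eqref{eq:pos}.
\end{proof}

With one object, the second step has a simple reading. Consider the strongest claimant with a positive handicap. Any other such claimant beats her only by withdrawing information from her value, and the larger that claimant's handicap, the more he must withdraw. Self-bounding limits the total that can be withdrawn, however many claimants there are.

\section{The welfare guarantee}\label{sec:main}

We now turn the claimant inequality into an allocation rule. We use the following minimax theorem \citep{fan1953}. Let $Y$ be a compact convex subset of a Hausdorff topological vector space, let $\Psi$ be a convex set, and let $L:Y\times\Psi\to\R$ be concave and upper semicontinuous in its first argument and convex in its second. Then $\max_Y\inf_\Psi L=\inf_\Psi\max_YL$.

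\begin{proposition}[Monotone rules]\label{prop:mono} If signals are independent and values are ordered and $d$-self-bounding, then some interim monotone allocation rule has welfare at least $\FB/(2\sqrt d)$.
\end{proposition}
\begin{proof}
\emph{The dual.} Let $X$ be the set of allocation rules, identified up to null sets. It is a convex and weak$^*$ compact subset of $L^\infty(S)^{\mathcal I}$. Let $K_i\subseteq L^2(S_i)$ consist of the functions that agree almost everywhere with a measurable monotone function $S_i\to[0,1]$. This set is convex and bounded. It is also closed: an $L^2$-convergent sequence has a subsequence that converges almost everywhere, and the pointwise limit superior of monotone functions is monotone. Hence $K_i$ is weakly compact.

For $x\in X$, $q\in\prod_iK_i$, and bounded measurable functions $\psi_i:S_i\to\R$, define
\[
L(x,q;\psi):=\E\Big[\sum_ix_i(s)v_i(s)+\sum_i\psi_i(s_i)\big(x_i(s)-q_i(s_i)\big)\Big].
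\]
This is affine in $(x,q)$ and affine in $\psi$. It is continuous in $(x,q)$ because values are integrable. So the minimax theorem applies.

\emph{The bound.} Fix $\psi$. At each profile $s$, let $A(s)$ be the set of claimants for the values $v_k(s)$, the shadow values $v_k^j(s_{-j})$, and the handicaps $\psi_k(s_k)$. The vector $w^j$ depends only on $s_{-j}$. Thus, by independence, the probability that $j$ is a claimant given her signal is
\[
y_j(s_j):=\E_{s_{-j}}\one\big\{v_j(s_j,s_{-j})\geq\tau_j\big(w^j(s_{-j})\big)\big\}.
\]
This function is monotone, since values are ordered. Choose $q_j:=y_j/(2\sqrt d)\in K_j$. Let $x$ select at each profile a feasible set of maximum $(v+\psi)$-weight, breaking ties by a fixed order. We have $\E\sum_j\psi_jy_j=\E\,\psi(A(s))$, so Proposition~\ref{prop:claim} yields
\[
L(x,q;\psi)=\E\Big[W(v+\psi)-\frac{\psi(A(s))}{2\sqrt d}\Big]\;\geq\;\frac{\E\,W(v)}{2\sqrt d}=\frac{\FB}{2\sqrt d}.
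\]

By the minimax theorem, a single pair $(x,q)$ satisfies $L(x,q;\psi)\geq\FB/(2\sqrt d)$ for every $\psi$. Taking $\psi=0$ shows that $x$ has the required welfare. Taking $\psi_i=-t\,(Q_i-q_i)$ and letting $t\to\infty$ shows that $Q_i=q_i$ almost everywhere, for every $i$.

\emph{Null sets.} Fix a version of $x$ and monotone versions of the $q_i$. Call a signal $s_i$ exceptional if $Q_i(s_i)\neq q_i(s_i)$. If exactly one bidder $i$ has an exceptional signal, modify the rule to serve her alone with probability $q_i(s_i)$, and no one otherwise. If several do, serve no one. From any bidder's perspective, her rivals' signals are almost surely unexceptional. So the modified rule has $Q_i=q_i$ at every signal, and its welfare is unchanged.
\end{proof}

\begin{theorem}[The guarantee]\label{thm:main} If signals are independent and values are separable and $d$-self-bounding, then some BIC mechanism has welfare at least $\FB/(2\sqrt d)$. In this mechanism losers pay nothing, and under truthful reporting each winner pays between zero and her value.
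\end{theorem}
\begin{proof}
Take the rule from Proposition~\ref{prop:mono}, and let $\pi_i$ be the price from Lemma~\ref{lem:prices} for $\theta=h_i$ and $Q=Q_i$. At the report profile $r$, charge each winner $i$ the amount $g_i(r_{-i})+\pi_i(r_i)$. When the others are truthful, a bidder with signal $s_i$ who reports $r_i$ has expected utility $Q_i(r_i)\big(h_i(s_i)-\pi_i(r_i)\big)$, which is maximized at $r_i=s_i$. The bounds on payments follow from $0\leq\pi_i\leq h_i$.
\end{proof}

Theorem~\ref{thm:main} at $d=1$, together with Lemma~\ref{lem:suff} and Example~\ref{ex:survey}, identifies the worst case.

\begin{corollary}[Half efficiency]\label{cor:half} For every $n\geq2$, the infimum of $\SB/\FB$ over environments with independent signals, separable self-bounding values, and $\FB>0$ is exactly $\tfrac12$. The infimum is the same for separable SOS values and for additive values, and it is the same if there is only one object.
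\end{corollary}

The guarantee also covers heterogeneous objects, when each bidder's value for a bundle is the sum of her values for its members. Run the mechanism of Theorem~\ref{thm:main} on each object separately. Since signal spaces are arbitrary, a bidder's information about different objects may be correlated in any way.

\subsection{The role of the assumptions}\label{sec:sharp}

What remains without submodularity? By Lemma~\ref{lem:suff}(i), Theorem~\ref{thm:main} applies to all separable values with $d=n-1$. The resulting rate cannot be improved.

\begin{proposition}[Arbitrary separable values]\label{prop:sqrt} With independent signals and separable values,
\[
\SB\;\geq\;\frac{\FB}{2\sqrt{n-1}}.
\]
Conversely, there are such environments, with one object, in which $\SB/\FB\leq(4+o(1))/\sqrt n$ as $n\to\infty$. In particular, the guarantee in Theorem~\ref{thm:main} has the optimal order in $d$.
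\end{proposition}

Appendix~\ref{app:proofs} proves the converse.

Here Bayesian mechanisms do much better than ex post mechanisms. Consider the separable values $v_i=\varepsilon s_i+\prod_{j\neq i}s_j$ of \citet{eden2018}, with one object and independent binary signals that equal $1$ with probability $\delta$. The first best is at least $n\delta^{n-1}(1-\delta)$. Ex post incentive compatibility requires $x_i(0,\mathbf 1_{-i})\leq x_i(\mathbf 1)$, and these probabilities sum to at most one. So ex post mechanisms have welfare at most $\delta^{n-1}+\varepsilon$, and this bound is close to $\FB/n$ when $\delta$ and $\varepsilon/\delta^{n-1}$ are small.

The matroid structure enters through Lemma~\ref{lem:thresh}, and it cannot simply be dropped.

\begin{example}[Teams]\label{ex:teams} Bidders are divided into teams of size $m$, and a set is feasible if it lies within one team. Signals are independent and binary, with $p(s_i=1)=\varepsilon$. Values are additive:
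\[
v_i=\varepsilon(1-s_i)+\frac1m\sum_{\text{teammates }k\neq i}s_k.
\]
As the number of teams grows, the probability that some team has all signals equal to $1$ tends to one, and such a team is worth $m-1$. Incentive compatibility requires $Q_i(1)\leq Q_i(0)$. So the expected number of winners with signal $1$ is at most $\varepsilon m$, and each of them has value below $1$. In a team with $k$ signals equal to $1$, the remaining members are together worth $(m-k)(\varepsilon+k/m)\leq\varepsilon m+m/4$. Thus $\SB\leq(\tfrac14+2\varepsilon)m$, and no guarantee above one quarter holds for all downward-closed constraints.
\end{example}

\section{Correlated signals}\label{sec:corr}

Correlation can restore efficiency, because side bets can elicit a bidder's beliefs about the others \citep{cremermclean1985,mcleanpostlewaite2004}. But side bets cannot distinguish two signals that induce the same beliefs. Conditional on everyone's beliefs, the remaining information is independent across bidders \citep{farinhaluz2013}, so Theorem~\ref{thm:main} applies to it.

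\begin{theorem}[Arbitrary priors]\label{thm:corr} Suppose that signal spaces are finite and that values are separable and $d$-self-bounding. For every prior $p$ with $p(s_i)>0$ for all $i$ and $s_i$, some BIC mechanism has welfare at least $\FB/(2\sqrt d)$ and gives every bidder nonnegative utility at every truthful profile.
\end{theorem}
\begin{proof}
Let $b_i(s_i):=p(\cdot\mid s_i)\in\Delta(S_{-i})$, and partition $S_i$ into classes on which $b_i$ is constant. The ratio $p(s)/\prod_ip(s_i)$ is unchanged when one signal is replaced by another in its class. So it is constant on each product of classes $c=c_1\times\dots\times c_n$. Hence, conditional on any $c$ of positive probability, signals are independent with marginals $p(\cdot\mid c_i)$.

For every product of classes $c$, let $M_c$ be the mechanism of Theorem~\ref{thm:main} for the signal spaces $c_i$ and the independent priors $p(\cdot\mid c_i)$. At the report profile $r$, run the mechanism $M_c$ for which $r\in c$. In addition, pay bidder $i$ the bonus
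\[
\kappa\,\big(1+2\beta(r_{-i})-\|\beta\|_2^2\big)\;\geq\;0,\qquad\text{where }\beta:=b_i(r_i)\text{ and }\kappa>0.
\]
If her true belief is $b$ and the others are truthful, the expected bonus is $\kappa(1+\|b\|_2^2-\|\beta-b\|_2^2)$. There are finitely many beliefs, and payoffs in the mechanisms $M_c$ are bounded. So for large $\kappa$, no report outside her true class is profitable. A misreport within her class leaves the bonus unchanged, and it is unprofitable conditional on each $c_{-i}$ because $M_c$ is BIC. Averaging the welfare guarantees of the mechanisms $M_c$ over $c$ completes the proof.
\end{proof}

Unlike the mechanism of Theorem~\ref{thm:main}, this one may run a deficit.

\section{Two further applications}\label{sec:apps}

Proposition~\ref{prop:mono} does not assume separability, which we used only to construct payments. This section gives two other settings in which interim monotonicity is enough. Signals are again independent.

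\subsection{Cursed bidders}

A fully cursed bidder forecasts her rivals' reports correctly, but ignores what those reports reveal about her value. Following \citet{eysterrabin2005}, a \textbf{fully cursed equilibrium} is a Bayesian Nash equilibrium of the game in which $v_i(s)$ is replaced by $\bar v_i(s_i):=\E_{s_{-i}}v_i(s_i,s_{-i})$. We assume that $\bar v_i$ is finite, and we continue to measure welfare with the true values.

\begin{corollary}[Cursed bidders]\label{cor:cursed} If values are ordered and self-bounding, then there is a mechanism in which truthful reporting is a fully cursed equilibrium with welfare at least $\FB/2$. This holds in particular for all SOS values with one-dimensional signals, separable or not. The constant is optimal.
\end{corollary}
\begin{proof}
Take the rule from Proposition~\ref{prop:mono}. If $\bar v_i(r)<\bar v_i(r')$, then $h_i(r)<h_i(r')$, and so $Q_i(r)\leq Q_i(r')$. Charge each winner the price from Lemma~\ref{lem:prices} for $\theta=\bar v_i$. In Example~\ref{ex:survey} we have $\bar v_1=v_1$, so the upper bound there also applies to cursed bidders.
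\end{proof}

\subsection{Peer selection}

Suppose that there is no money, and that each agent simply wants to be selected. The designer's value $v_i$ from selecting agent $i$ depends only on what the other agents know. When $v_i$ counts unweighted nominations and one agent is selected, half of the optimum is attainable in dominant strategies, and no more can be guaranteed \citep{alon2011,fischerklimm2015}. Bayesian incentives give the same fraction for arbitrary nonnegative scores and any matroid.

\begin{corollary}[Selection without money]\label{cor:peer} If values are self-bounding and each $v_i$ depends only on $s_{-i}$, then some allocation rule with welfare at least $\FB/2$ makes each agent's interim selection probability independent of her report. The constant is optimal.
\end{corollary}
\begin{proof}
Values are ordered with the index $h_i\equiv0$, for which monotone functions are constant. Apply Proposition~\ref{prop:mono}. For optimality, set $v_1\equiv1$ in Example~\ref{ex:survey}. A rule with $Q_1(0)=Q_1(1)$ then has welfare at most $1$, while $\FB=2-\varepsilon$.
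\end{proof}

\section{Conclusion}

For separable and submodular values, the impossibility of efficient auctions costs at most half of the available welfare, and it can cost that much. Three limitations deserve mention.

First, the mechanism depends on the prior, and the proof establishes its existence without describing a simple auction format. With finite signal spaces, a welfare-maximizing interim monotone rule solves a linear program whose size grows with the number of signal profiles and feasible sets.

Second, the guarantee for rational bidders uses separability. Without it, a bidder's incentives depend on where she wins as well as on how often, and her multiplier can depend on her rivals' signals. A bidder's signal could then affect her own threshold through her rivals' handicaps, so the probability of being a claimant need not be monotone.

Third, the same obstacle arises under ex post incentive compatibility. We have not shown that a prior-free mechanism, truthful in expectation, attains one half for general SOS values; that question of \citet{amertalgamcohen2021} remains open. Theorem~\ref{thm:corr} does show that any finite counterexample with separable values would have to rely on the difference between ex post and Bayesian incentives.

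\appendix

\section{Omitted proofs}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:sqrt}}

\begin{proof}
It remains to construct the environments. The construction uses a checksum, as in the familiar strategies for hat-guessing games. Let $m:=\lfloor\sqrt n\rfloor\geq2$. We use $m^2$ bidders, and give any others value zero and no information.

Bidder $i$ observes $s_i=(a_i,\ell_i)$, where $a_i\in\{0,1\}$ equals $1$ with probability $1/m$, and $\ell_i$ is uniform on the integers modulo $m$. All these variables are independent. Call $i$ \emph{active} if $a_i=1$, and let $K$ be the number of active bidders. There is one object, and
\[
v_i(s):=e^{-m}(1-a_i)+\one\Big\{\sum_{k\neq i}a_k\ell_k\equiv0\pmod m\Big\}.
\]
These values are separable, with $h_i=e^{-m}(1-a_i)$ and $g_i$ equal to the indicator.

\emph{The second best.} In any mechanism, a bidder with signal $s_i$ who reports $r$ receives $h_i(s_i)Q_i(r)$ plus a term that depends only on $r$. Adding the incentive constraints between two signals therefore gives
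\[
\big(h_i(s_i)-h_i(s_i')\big)\big(Q_i(s_i)-Q_i(s_i')\big)\geq0.
\]
So a bidder wins no more often when active than when inactive. It follows that $\Pr(i\text{ wins and is active})\leq\Pr(i\text{ wins})/m$, and hence some active bidder wins with probability at most $1/m$.

An inactive bidder has $g_i=1$ only if $\sum_ka_k\ell_k\equiv0$. That event has probability at most $1/m+\Pr(K=0)$, and $\Pr(K=0)=(1-1/m)^{m^2}\leq e^{-m}$. The terms $h_i$ contribute at most $e^{-m}$ to welfare. Thus
\[
\SB\leq\frac2m+2e^{-m}.
\]

\emph{The first best.} Condition on the set of active bidders, and suppose that $K\geq2$. Let $Z$ be the number of active bidders with $g_i=1$. For distinct active bidders $i$ and $j$, fix all labels other than $\ell_i$ and $\ell_j$. Then $g_i=1$ for exactly one value of $\ell_j$, and $g_j=1$ for exactly one value of $\ell_i$. So these events have probability $1/m$ and are pairwise independent. By the Cauchy--Schwarz inequality, the conditional probability that $Z\geq1$ is at least
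\[
\frac{(\E Z)^2}{\E Z^2}\;\geq\;\frac{(K/m)^2}{K/m+(K/m)^2}=\frac{K}{K+m}.
\]
The variable $K$ has mean $m$ and variance at most $m$, so $K/m\to1$ in probability. Hence $\FB\geq\Pr(Z\geq1)\geq\tfrac12-o(1)$.

Combining the two bounds gives $\SB/\FB\leq(4+o(1))/\sqrt n$. For the statement about $d$, take $n=\lfloor d\rfloor+1$ and apply Lemma~\ref{lem:suff}(i).
\end{proof}

\begin{thebibliography}{99}

\bibitem[Alon et~al.(2011)]{alon2011} Alon, N., Fischer, F., Procaccia, A., and Tennenholtz, M. (2011). \newblock Sum of us: Strategyproof selection from the selectors. \newblock In \textit{Theoretical Aspects of Rationality and Knowledge}.

\bibitem[Amer and Talgam-Cohen(2021)]{amertalgamcohen2021} Amer, A. and Talgam-Cohen, I. (2021). \newblock Auctions with interdependence and SOS: Improved approximation. \newblock arXiv:2107.08806.

\bibitem[Bergemann et~al.(2026)]{bergemann2026} Bergemann, D., Cai, Y., Wang, K., Wu, J., and Xu, R. (2026). \newblock Second-best trade is half efficient in multidimensional markets. \newblock arXiv:2611.14489.

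\bibitem[Cr\'emer and McLean(1985)]{cremermclean1985} Cr\'emer, J. and McLean, R.~P. (1985). \newblock Optimal selling strategies under uncertainty for a discriminating monopolist when demands are interdependent. \newblock \textit{Econometrica}, 53(2):345--361.

\bibitem[Dasgupta and Maskin(2000)]{dasguptamaskin2000} Dasgupta, P. and Maskin, E. (2000). \newblock Efficient auctions. \newblock \textit{Quarterly Journal of Economics}, 115(2):341--388.

\bibitem[Eden et~al.(2018)]{eden2018} Eden, A., Feldman, M., Fiat, A., and Goldner, K. (2018). \newblock Interdependent values without single-crossing. \newblock arXiv:1806.03865.

\bibitem[Eden et~al.(2019)]{eden2019} Eden, A., Feldman, M., Fiat, A., Goldner, K., and Karlin, A.~R. (2019). \newblock Combinatorial auctions with interdependent valuations: SOS to the rescue. \newblock arXiv:1903.08384.

\bibitem[Eden et~al.(2023)]{eden2023} Eden, A., Feldman, M., Goldner, K., Mauras, S., and Mohan, D. (2023). \newblock Constant approximation for private interdependent valuations. \newblock arXiv:2310.00958.

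\bibitem[Eden et~al.(2024)]{eden2024} Eden, A., Feldman, M., Mauras, S., and Mohan, D. (2024). \newblock Private interdependent valuations: New bounds for single-item auctions and matroids. \newblock arXiv:2402.12017.

\bibitem[Eden et~al.(2022)]{edengoldnerzheng2022} Eden, A., Goldner, K., and Zheng, S. (2022). \newblock Private interdependent valuations. \newblock In \textit{ACM--SIAM Symposium on Discrete Algorithms}.

\bibitem[Edmonds(1971)]{edmonds1971} Edmonds, J. (1971). \newblock Matroids and the greedy algorithm. \newblock \textit{Mathematical Programming}, 1:127--136.

\bibitem[Eyster and Rabin(2005)]{eysterrabin2005} Eyster, E. and Rabin, M. (2005). \newblock Cursed equilibrium. \newblock \textit{Econometrica}, 73(5):1623--1672.

\bibitem[Fan(1953)]{fan1953} Fan, K. (1953). \newblock Minimax theorems. \newblock \textit{Proceedings of the National Academy of Sciences}, 39(1):42--47.

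\bibitem[Farinha~Luz(2013)]{farinhaluz2013} Farinha~Luz, V. (2013). \newblock Surplus extraction with rich type spaces. \newblock \textit{Journal of Economic Theory}, 148(6):2749--2762.

\bibitem[Feldman(2026)]{feldman2026} Feldman, M. (2026). \newblock When your signal matters to a rival: Truthful auctions with interdependent values. \newblock arXiv:2612.01633.

\bibitem[Fischer and Klimm(2015)]{fischerklimm2015} Fischer, F. and Klimm, M. (2015). \newblock Optimal impartial selection. \newblock \textit{SIAM Journal on Computing}, 44(5):1263--1285.

\bibitem[Hernando-Veciana and Michelucci(2011)]{hernandomichelucci2011} Hernando-Veciana, \'A. and Michelucci, F. (2011). \newblock Second best efficiency and the English auction. \newblock \textit{Games and Economic Behavior}, 73(2):496--506.

\bibitem[Jehiel and Moldovanu(2001)]{jehielmoldovanu2001} Jehiel, P. and Moldovanu, B. (2001). \newblock Efficient design with interdependent valuations. \newblock \textit{Econometrica}, 69(5):1237--1259.

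\bibitem[Liu et~al.(2026)]{liu2026} Liu, Z., Qin, Y., Ren, Z., and Wang, Z. (2026). \newblock Second-best bilateral trade is $1/2$ efficient. \newblock arXiv:2606.03849.

\bibitem[Lu et~al.(2022)]{lusunzhou2022} Lu, P., Sun, E., and Zhou, C. (2022). \newblock Better approximation for interdependent SOS valuations. \newblock arXiv:2210.06507.

\bibitem[Maskin(1992)]{maskin1992} Maskin, E. (1992). \newblock Auctions and privatization. \newblock In Siebert, H., editor, \textit{Privatization}, pages 115--136. Mohr, T\"ubingen.

\bibitem[McLean and Postlewaite(2004)]{mcleanpostlewaite2004} McLean, R. and Postlewaite, A. (2004). \newblock Informational size and efficient auctions. \newblock \textit{Review of Economic Studies}, 71(3):809--827.

\bibitem[Myerson(1981)]{myerson1981} Myerson, R.~B. (1981). \newblock Optimal auction design. \newblock \textit{Mathematics of Operations Research}, 6(1):58--73.

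\end{thebibliography}
\end{document}
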